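\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exem}[lem]{Example}

\begin{document}
\title[Flow equivalence and algebraic crossed products]{Flow equivalence and the classification of \\ algebraic crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a homeomorphism of a compact zero-dimensional metric space can be recovered from its algebraic crossed product, over any field, and without reference to a diagonal, a grading or an involution. We obtain two main results. Two such algebras are Morita equivalent exactly when the homeomorphisms are flow equivalent up to time reversal. They are isomorphic exactly when the homeomorphisms are conjugate up to time reversal, and every isomorphism carries the diagonal to a conjugate of the diagonal. In the final section we extend the Morita equivalence theorem, in characteristic zero, to aperiodic subshifts of every dimension.
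\end{abstract}

\maketitle

\section*{Introduction}

In what follows $K$ is a field, and isomorphisms and Morita equivalences are $K$-linear unless we say otherwise. A \emph{space} is a nonempty, compact, metrizable, totally disconnected space. A \emph{system} $(X,T)$ is a space with a homeomorphism. Its \emph{algebraic crossed product} is
$$R_K(X,T)=\bigoplus_{g\in\Z}C(X,K)\,t^g,\qquad tf=(f\circ T)\,t,$$
where the \emph{diagonal} $C(X,K)$ consists of the locally constant functions. The groupoid construction that turns a one-sided shift of finite type into a Leavitt path algebra turns an invertible system into this algebra. Examples include Nekrashevych's finitely generated simple algebras of quadratic growth \cite{Ne} and the algebraic Bunce--Deddens algebras \cite{Zh}.

Abrams, Louly, Pardo and Smith \cite{ALPS} proved that flow equivalent irreducible shifts of finite type have Morita equivalent Leavitt path algebras, and asked whether the flow invariants are also necessary. The general problem behind their question is how much of a dynamical system is remembered by its algebra alone. The converse results in the literature assume that some further structure is preserved: the diagonal \cite{ABHS,St}, the involution together with integer coefficients \cite{JS}, or the grading \cite{BD}. For C$^*$-algebras such an assumption is needed. Giordano, Putnam and Skau \cite{GPS} showed that the C$^*$-crossed product of a minimal Cantor system remembers only its pointed ordered $K_0$-group, while the pair formed by this algebra and its diagonal remembers the system up to time reversal (see also \cite{BT}). We are thus led to the following question.

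\bigskip

\textbf{The Rigidity Question for algebraic crossed products:} If $R_K(X,T)$ and $R_K(Y,\sigma)$ are Morita equivalent, must the two systems be flow equivalent up to time reversal? If the algebras are isomorphic, must the systems be conjugate up to time reversal?

\bigskip

We answer both parts in the affirmative, for all systems and all fields. No minimality, expansiveness or aperiodicity is assumed. Section \ref{Morita} treats Morita equivalence (Theorem \ref{MoritaThm}). Section \ref{Iso} treats isomorphism, and describes all of the isomorphisms (Theorem \ref{IsoThm}). In Section \ref{Higher} we show, in characteristic zero, that the crossed product of an aperiodic $\Z^d$-subshift determines its groupoid up to equivalence (Theorem \ref{HigherThm}). As far as we know, these theorems are new even for minimal subshifts.

We do not settle the Classification Question of \cite{ALPS} itself, for which see \cite{Ru}. It concerns non-invertible shifts, and our arguments rely on the polynomial growth of the orbits of $\Z^d$.

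The main step is to show that a Morita equivalence carries the module attached to an orbit to another module of the same kind. For $\Z$ we do this by counting the ends of the module, using commensurable subspaces in the sense of Tate \cite{Ta}. For $\Z^d$ we use a growth estimate modelled on the finiteness of Mellin transforms of holonomic modules \cite{LS}. The passage from single orbits to a continuous family uses, for $\Z$, a half-space criterion of the kind introduced by Bieri and Strebel \cite{BS}.

We now fix the dynamical terminology. A \emph{flip} of $T$ is a homeomorphism that equals $T$ on an invariant clopen set and $T^{-1}$ on its complement. A flip does not change $R_K(X,T)$; it only replaces $t$ by $t^{-1}$ in a direct factor. If there is a dense orbit, the only flips are $T$ and $T^{-1}$. The \emph{suspension} of $(X,T)$ is the quotient of $X\times\R$ by the relation $[x,s+1]=[Tx,s]$. Two systems are \emph{flow equivalent} if some homeomorphism of their suspensions maps flow lines onto flow lines and preserves their direction. We use the following result of \cite{PS}; see \cite{BCE} for a detailed account.

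\medskip

\textbf{Cross Section Theorem.} Two flow equivalent systems are conjugate to the first return maps of a single system to two clopen sets, each of which meets every orbit.

\medskip

The remaining notation is set up in arbitrary rank, so that it can be reused in Section \ref{Higher}. Let $G=\Z^d$ act on a space $X$, and let $H=\Z^e$ act on a space $Y$, where $d,e\ge1$. Put
$$D=C(X,K),\quad R=\bigoplus_{g\in G}Dt^g,\qquad D'=C(Y,K),\quad S=\bigoplus_{h\in H}D'u^h.$$
Here $t^gf=f^gt^g$ with $f^g(x)=f(gx)$, and similarly in $S$. We write $K[G]$ and $K[H]$ for the spans of the $t^g$ and of the $u^h$, and $|\cdot|$ for the maximum norm on $G$ and $H$.

A nonzero vector $v$ in a right $R$-module is an \emph{eigenvector at} $x\in X$ if $vf=f(x)v$ for all $f\in D$. In that case $vt^g$ is an eigenvector at $gx$. The \emph{orbit module} $V_x$ is the space $K[G]$ with the right action
$$t^a\cdot f=f(ax)\,t^a,\qquad t^a\cdot t^g=t^{a+g}.$$
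It is freely generated by an eigenvector at $x$. Hence $\Hom_R(V_{x'},V_x)$ has a basis consisting of the translations by those $g$ for which $gx=x'$. If $x$ has trivial stabilizer, then $V_x$ is simple and $\End_R(V_x)=K$. The same terms apply to $S$.

\section{Necessary and sufficient conditions for Morita equivalence between algebraic crossed products}\label{Morita}

Our aim in this section is to extract a flow equivalence from an arbitrary Morita equivalence. We first regard the equivalence as a family of $S$-modules indexed by $X$, and show that a suitable section of this family encodes the dynamics. We then construct such a section when $G=\Z$.

Suppose that $R$ and $S$ are Morita equivalent. We may identify $S$ with $\eps{\rm M}_m(R)\eps$ for a full idempotent $\eps\in{\rm M}_m(R)$. The module of rows $P=R^m\eps$ is a finitely generated projective generator over $S$, and $\End_S(P)=R$. Let $p_1,\dots,p_m$ be the rows of $\eps$; they generate $P$ over $R$. The equivalence takes $V_x$ to the nonzero right $S$-module
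$$W_x=V_x\otimes_RP=V_x^m\eps\subseteq K[G]^m.$$
The \emph{support} of a vector in $K[G]^m$ is the set of exponents occurring in it. Each matrix over $R$ enlarges supports by at most a fixed distance, which we call its \emph{width}.

For $p\in P$, let $p(x)\in W_x$ be the row obtained by evaluating the left coefficients of $p$ at $x$. The map $p\mapsto p(x)$ is $S$-linear and onto, and $(fp)(x)=f(x)p(x)$. The vector $(t^gp)(x)$ is the translate of $p(gx)$ by $g$. The function $x\mapsto p(x)\in K[G]^m$ is locally constant and determines $p$. In particular, \emph{an equation between elements of $P$ that holds at a point holds on a clopen neighbourhood of that point}. We use this repeatedly.

\begin{lem}\label{stalks}
Let $x\in X$.
\begin{enumerate}
\item If right multiplication by $s\in S$ is injective on $S$, then it is injective on $W_x$. In particular $W_x$ is torsion-free over $K[H]$.
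\item We have $d=e$, and $W_x$ has finite rank over $K[H]$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $p(x)s=0$, then $1_Up\,s=0$ for a clopen neighbourhood $U$ of $x$. Since $P$ embeds in a free $S$-module, $1_Up=0$, and so $p(x)=0$. The last statement follows because $S$ is a free right $K[H]$-module.

(2) Let $k$ bound the widths of the standard generators of $H$ and of their inverses. Suppose that $v_1,\dots,v_r\in W_x$ are independent over $K[H]$ and supported in $\{|g|\le n_0\}$. The vectors $v_ju^h$ with $|h|\le n$ are independent over $K$, so
$$r(2n+1)^e\le m(2n_0+2ken+1)^d\qquad\mbox{for all }n.$$
By (1) we may take $r=1$, which gives $e\le d$. Exchanging $R$ and $S$ gives $d\le e$. Letting $n\to\infty$ now shows that $r\le m(ke)^d$.
\end{proof}

By a \emph{generator} of $W_x$ we mean a vector that generates it over $K[H]$. If $w$ is a generator, then by Lemma \ref{stalks} it is a free generator, so the generators are exactly the vectors $\lambda wu^h$ with $\lambda\in K^*$ and $h\in H$. If one of them is an eigenvector, then all are, and $W_x$ is an orbit module for $S$.

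\begin{defi}
An element $q\in P$ is a \emph{frame} if, for every $x\in X$, the vector $q(x)$ is both an eigenvector and a generator of $W_x$.
\end{defi}

Given a frame $q$, let $\phi(x)\in Y$ be the point at which $q(x)$ is an eigenvector. Translation by $g$ is an isomorphism $W_{gx}\to W_x$, so $(t^gq)(x)$ is a generator. Thus there are unique $\gamma(g,x)\in K^*$ and $c(g,x)\in H$ with
\begin{equation}\label{cocycle}
(t^gq)(x)=\gamma(g,x)\,q(x)\,u^{c(g,x)},
\end{equation}
and both are locally constant in $x$.

\begin{prop}\label{frame}
Let $q$ be a frame.
\begin{enumerate}
\item The map $\phi$ is continuous, $qf=(f\circ\phi)q$ for $f\in D'$, and $P=\bigoplus_{h\in H}Dqu^h$.
\item $\phi(gx)=c(g,x)\phi(x)$ and $c(g+g',x)=c(g,x)+c(g',gx)$.
\item For all $x,x'\in X$, the map $g\mapsto c(g,x)$ is a bijection from $\{g\mid gx=x'\}$ onto $\{h\mid h\phi(x)=\phi(x')\}$.
\item The map $\phi$ is a local homeomorphism whose image meets every orbit.
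\item $|c(g,x)|\to\infty$ as $|g|\to\infty$, uniformly in $x$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) For an idempotent $f\in D'$, the set where $f\circ\phi$ vanishes is the clopen set where $qf$ vanishes. So $\phi$ is continuous. The equation for $qf$ and the directness of the sum can be checked at each point. Any $p\in P$ agrees with an element of $qK[H]$ at a given point, hence near that point. By compactness $p\in\sum_hDqu^h$.

(2) The left side of \eqref{cocycle} is an eigenvector at $\phi(gx)$, and the right side is an eigenvector at $c(g,x)\phi(x)$. For the second formula, compute $t^g(t^{g'}q)$ by applying \eqref{cocycle} twice.

(3) The Morita equivalence maps $\Hom_R(V_{x'},V_x)$ isomorphically onto $\Hom_S(W_{x'},W_x)$. Evaluation at $q(x')$ identifies the latter with the span of the vectors $q(x)u^h$ for which $h\phi(x)=\phi(x')$. Under these maps, translation by $g$ goes to the vector \eqref{cocycle}. So these vectors, for $gx=x'$, form a basis of that span.

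(4) Since $P$ is finitely generated over $S$, there is a clopen partition $X_1,\dots,X_k$ of $X$ with $P=\sum_i1_{X_i}qS$. Comparing the components $h=0$ in (1) gives $D=\sum_i1_{X_i}(D'\circ\phi)$, so $\phi$ is injective on each $X_i$. The right $D'$-module $1_{X_i}Dq$ is a direct summand of $P$, and is therefore projective. It is isomorphic to the quotient of $D'$ by the ideal of functions vanishing on $\phi(X_i)$. That ideal is consequently generated by an idempotent, so $\phi(X_i)$ is clopen.

If the orbit of $y$ missed $\phi(X)$, then $1_{\phi(X)}$ would annihilate $V_y$ and fix every element of $Dq$. Then $\Hom_S(P,V_y)=0$, which is impossible for a projective generator $P$.

(5) The left side of \eqref{cocycle} is nonzero and is supported within a fixed distance of $g$. If $|c(g,x)|\le L$, the right side is supported in a finite set that depends only on $L$.
\end{proof}

From here until the end of Section \ref{Iso} we take $G=H=\Z$, with generators acting as $T$ and $\sigma$. We must construct a frame.

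For subspaces $A,B$ of a vector space, write $A\preceq B$ if $(A+B)/B$ is finite dimensional. We call $A$ and $B$ \emph{commensurable}, and write $A\approx B$, if $A\preceq B\preceq A$. Their \emph{index} is then
$$[A:B]=\dim A/(A\cap B)-\dim B/(A\cap B).$$
It satisfies $[A:B]+[B:C]=[A:C]$. A subspace $A$ of a right module is \emph{almost invariant} if $Ar\preceq A$ for every ring element $r$.

Put $W_x^+=K[t]^m\eps$ and $W_x^-=K[t^{-1}]^m\eps$. These subspaces span $W_x$, and their intersection is finite dimensional. The next lemma says that they are the only two ends of $W_x$.

\begin{lem}\label{ends}
Every almost invariant subspace of the $S$-module $W_x$ is commensurable with $0$, $W_x^+$, $W_x^-$ or $W_x$.
\end{lem}
\begin{proof}
First let $B$ be an almost invariant subspace of the $R$-module $V_x=K[t^{\pm1}]$. Choose $n$ so that $Bt^{\pm1}\subseteq B+F$, where $F$ is the span of $t^{-n},\dots,t^n$. Suppose that some $b_0\in B$ has highest exponent $N>n$. Inductively choose $b_{k+1}\in B$ with $b_{k+1}-b_kt\in F$. Then $b_k$ has highest exponent $N+k$, and $b_k\in t^{-n}K[t]$ for all large $k$. Hence $K[t]\preceq B$.

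So either the exponents occurring in $B$ are bounded above, or $K[t]\preceq B$. Symmetrically, either they are bounded below, or $K[t^{-1}]\preceq B$. It follows that $B$ is commensurable with $0$, $K[t]$, $K[t^{-1}]$ or $V_x$.

Now let $A\subseteq W_x$ be almost invariant. The module of columns $\eps R^m$ is finitely generated as a left $S$-module. Choose generators $z_1,\dots,z_l$ that include the columns of $\eps$, and put $B=\sum_iAz_i\subseteq V_x$. For $r\in R$ we have $z_ir\in\sum_jSz_j$, so $B$ is almost invariant. Each coordinate of a vector of $A$ lies in $B$, so $A\subseteq B^m\eps$. On the other hand $z_ip_j\in S$, and therefore
$$B^m\eps=\sum_{i,j}A(z_ip_j)\preceq A.$$
Thus $A\approx B^m\eps$, and the first part applies.
\end{proof}

We now arrive at the key step. The lemma was proved using $t$, and we apply it to subspaces defined using $u$ and $D'$.

\begin{prop}\label{orbit}
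For every $x\in X$, the module $W_x$ has a generator $w$ that is an eigenvector. The subspaces $wK[u]$ and $wK[u^{-1}]$ are commensurable with $W_x^+$ and $W_x^-$, in one order or the other.
\end{prop}
\begin{proof}
Write $S_{\ge n}=\bigoplus_{h\ge n}D'u^h$, and define $S_{\le n}$ similarly. Fix $0\neq v\in W_x$, and put
$$A=vS_{\ge0},\qquad A'=vS_{\le0}.$$
By Lemma \ref{stalks}, $A$ is a torsion-free $K[u]$-module of finite rank. In such a module, vectors that are independent modulo $u$ are independent over $K[u]$. Hence $A/Au$ is finite dimensional.

Moreover $A/Au\ne0$. Otherwise $v(1-s)=0$ for some $s\in S_{\ge1}$. But right multiplication by $1-s$ is injective on $S$, as one sees from lowest terms, and this contradicts Lemma \ref{stalks}(1).

Each element of $S$ maps $A$ into some $Au^{-n}$, so $A$ is almost invariant. It has infinite dimension. It also has infinite codimension, since $\dim Au^{-n}/A\ge n$. By Lemma \ref{ends}, $A$ is commensurable with $W_x^+$ or $W_x^-$. The same is true of $A'$. Now
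$$[Au:A]<0<[A'u:A'],$$
and $[Au:A]$ depends only on the commensurability class of $A$. So $A$ and $A'$ belong to different ends. Thus $A+A'\approx W_x$, and $A\cap A'$ is finite dimensional.

Since $vD'\subseteq A\cap A'$, the $D'$-module $vD'$ is finite dimensional. As $D'$ is spanned by commuting idempotents, $v$ is a sum of eigenvectors. We conclude that $W_x=\bigoplus_{y\in Y}W_x(y)$, where $W_x(y)$ is the eigenspace at $y$.

Now take $v$ to be an eigenvector, say at $y$. Then $A=vK[u]$ and $A'=vK[u^{-1}]$, so $vK[H]$ has finite codimension in $W_x$. Hence $W_x$ is finitely generated, torsion-free and of rank one over $K[H]$. Each orbit in $Y$ contributes a direct summand to this module, so only the orbit of $y$ occurs.

Let $H_y$ be the stabilizer of $y$. Then $W_x=W_x(y)\otimes_{K[H_y]}K[H]$. The $K[H_y]$-module $W_x(y)$ is therefore finitely generated, torsion-free and of rank one. It is cyclic, because $K[H_y]$ is a principal ideal domain. Any element $w$ that generates it has the required properties.
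\end{proof}

\begin{lem}\label{far}
Each $W_x$ has a generator supported in $[1,\infty)$, and a generator supported in $(-\infty,-1]$.
\end{lem}
\begin{proof}
If $T^nx=x$ for some $n>0$, then translation by $n$ is an automorphism of $W_x$, and we simply translate a generator. So assume that $x$ is not periodic. Let $w$ be as in Proposition \ref{orbit}, an eigenvector at $y$. Since $\End_S(V_y)\cong\End_S(W_x)=K$, the point $y$ is not periodic. The vectors $wu^h$ are thus eigenvectors at distinct points.

We claim that a given exponent lies in the support of only finitely many $wu^h$. Let $*$ be the involution of $R$ that fixes $D$ and inverts $t$, extended to matrices by transposition. Let $\dagger$ be the corresponding involution of $S$. For the standard bilinear form on $V_x^m$ we have $\langle vr,v'\rangle=\langle v,v'r^*\rangle$ for $r\in{\rm M}_m(R)$.

The map $s\mapsto(s^\dagger)^*$ identifies $S$ with the full corner $\eps^*{\rm M}_m(R)\eps^*$. Proposition \ref{orbit}, applied to this Morita equivalence, shows that $V_x^m\eps^*$ is spanned by joint eigenvectors for the operators $f^*$ with $f\in D'$. Such a vector pairs nontrivially with at most one $wu^h$. Every coordinate functional on $W_x$ is given by pairing with a vector of $V_x^m\eps^*$. This proves the claim.

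Suppose that $wK[u]\approx W_x^+$; the other case is symmetric. The supports of the vectors $wu^h$ with $h\ge0$ are then bounded below. By the claim they lie in $[1,\infty)$ once $h$ is large. Likewise $wu^{-h}$ is supported in $(-\infty,-1]$ once $h$ is large.
\end{proof}

\begin{prop}\label{exists}
The bimodule $P$ has a frame.
\end{prop}
\begin{proof}
For an interval $I\subseteq\Z$, put $P_I=\sum_{g\in I}\sum_jDt^gp_jK[H]$. Fix $x$. By Lemma \ref{far}, some generator of $W_x$ has the form $p(x)$, where $p$ is a linear combination of elements $t^gp_i$ with $g\ge1$. So each $p_j$ agrees with an element of $pK[H]$ at $x$, and hence near $x$. We can argue in the same way with $g\le-1$. By compactness there is an $N$ such that $p_j\in P_{[1,N]}\cap P_{[-N,-1]}$ for all $j$. Multiplying on the left by $t^g$ gives
$$t^gp_j\in P_{[g+1,g+N]}\cap P_{[g-N,g-1]}.$$
Induction on $|g|$ now yields $P=P_{[-N,N]}$. Thus the values of the finitely many elements $t^gp_j$ with $|g|\le N$ generate every $W_x$ over $K[H]$.

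Given $x$, choose $q\in P$ so that $q(x)$ is a generator. On some clopen neighbourhood $U$ of $x$, each of those finitely many elements agrees with an element of $qK[H]$. So $q(x')$ is a generator for every $x'\in U$, and it is an eigenvector by Proposition \ref{orbit}. Patching such elements along a finite clopen partition of $X$ gives a frame.
\end{proof}

It remains to identify the direction of time.

\begin{lem}\label{orient}
After replacing $T$ by a flip, we have $c(g,x)\to\pm\infty$ as $g\to\pm\infty$, uniformly in $x$.
\end{lem}
\begin{proof}
Let $L=\max_x|c(1,x)|$. By Proposition \ref{frame}(5) there is an $N$ such that $|c(g,x)|>L$ for all $g\ge N$ and all $x$. Since $|c(g+1,x)-c(g,x)|\le L$, the sign of $c(g,x)$ does not depend on $g\ge N$. This sign is a locally constant function of $x$. It is $T$-invariant, because $c(g+1,x)=c(1,x)+c(g,Tx)$.

Flip $T$ on the set where the sign is negative. The element $q$ remains a frame, and on that set $c(g,x)$ is replaced by $c(-g,x)$. The identity $c(-g,x)=-c(g,T^{-g}x)$ now gives both limits.
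\end{proof}

We can now prove the first main result.

\begin{theor}\label{MoritaThm}
Let $K$ be any field, and let $(X,T)$ and $(Y,\sigma)$ be systems. Then $R_K(X,T)$ and $R_K(Y,\sigma)$ are Morita equivalent if and only if $\sigma$ is flow equivalent to a flip of $T$.
\end{theor}
\begin{proof}
Let $(Z,\tau)$ be a system, and let $U\subseteq Z$ be a clopen set meeting every orbit. Finitely many translates of $U$ cover $Z$, so $1_U$ is a full idempotent of $R_K(Z,\tau)$. Its corner is the crossed product of the first return map. The generating unit is $\sum_n1_{U_n}t^n$, where $U_n$ is the set of points of $U$ with first return time $n$. Sufficiency therefore follows from the Cross Section Theorem.

Conversely, suppose that the algebras are Morita equivalent. Take a frame, and flip $T$ as in Lemma \ref{orient}. Choose $N>0$ with $c(N,x)>0$ for all $x$, and put $b(x)=\frac1N\sum_{k=0}^{N-1}c(k,x)$. The cocycle identity gives
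$$c(1,x)+b(Tx)-b(x)=\tfrac1N\,c(N,x)>0.$$
Define $\lambda_x:\R\to\R$ by $\lambda_x(g)=c(g,x)+b(T^gx)$ on the integers, and by linear interpolation between them. By the displayed inequality, $\lambda_x$ is an increasing homeomorphism. It satisfies
$$\lambda_x(s+g)=c(g,x)+\lambda_{T^gx}(s)\qquad(s\in\R,\ g\in\Z).$$
Hence $\Psi[x,s]=[\phi(x),\lambda_x(s)]$ is a well-defined continuous map of suspensions. It maps flow lines onto flow lines and preserves their direction. It is onto, by Proposition \ref{frame}(4).

Suppose that $\Psi[x,s]=\Psi[x',s']$. Then $\phi(x')=\sigma^h\phi(x)$ and $\lambda_x(s)=h+\lambda_{x'}(s')$ for some $h\in\Z$. By Proposition \ref{frame}(3) there is a $g$ with $x'=T^gx$ and $h=c(g,x)$. So $\lambda_x(s)=\lambda_x(s'+g)$, whence $s=s'+g$ and $[x,s]=[x',s']$. Thus $\Psi$ is a continuous bijection of compact Hausdorff spaces, and is a flow equivalence.
\end{proof}

\section{Necessary and sufficient conditions for isomorphisms between algebraic crossed products}\label{Iso}

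When the Morita equivalence comes from an isomorphism, the frame can be normalized so that the time change disappears. We do this with an index, a linear counterpart of the counting arguments used for orbit equivalences in \cite{BT}. This gives our second main result.

\begin{theor}\label{IsoThm}
Let $K$ be any field, and let $(X,T)$ and $(Y,\sigma)$ be systems. Then $R_K(X,T)\cong R_K(Y,\sigma)$ if and only if $\sigma$ is conjugate to a flip of $T$.

More precisely, let $\theta:R_K(Y,\sigma)\to R_K(X,T)$ be an isomorphism. After replacing $T$ by a flip, there are a conjugacy $\phi:X\to Y$, a locally constant function $\kappa:X\to K^*$, and a unit $q\in R_K(X,T)$ such that
$$\theta(f)=q^{-1}(f\circ\phi)\,q\quad\mbox{for }f\in C(Y,K),\qquad \theta(u)=q^{-1}\kappa t\,q.$$
\end{theor}
\begin{proof}
Sufficiency is clear, so we prove the second statement. Identify $S$ with $R$ by $\theta$. In the notation of Section \ref{Morita} we then have $m=1$, $P=R$ and $W_x=V_x$. Take a frame $q$, and flip $T$ as in Lemma \ref{orient}. Put
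$$P_{\ge0}=\bigoplus_{h\ge0}Dqu^h,\qquad P_{<0}=\bigoplus_{h<0}Dqu^h,\qquad A_x=q(x)K[u].$$
Write $1$ as an element of $\bigoplus_hDqu^h$, and multiply on the left by $t^g$. By \eqref{cocycle} and Lemma \ref{orient}, there is an $N$ such that $t^g\in P_{\ge0}$ for $g\ge N$, and $t^g\in P_{<0}$ for $g\le-N$.

For $|g|<N$, let $r_g$ be the component of $t^g$ in $P_{\ge0}$. Then $A_x$ is spanned by $t^NK[t]$ together with the finitely many vectors $r_g(x)$. These vectors are locally constant in $x$. So the integer
$$a(x)=[A_x:K[t]]$$
is defined, and is locally constant in $x$.

Translation by $1$ is an isomorphism $V_{Tx}\to V_x$. It carries $A_{Tx}$ onto $A_xu^{c(1,x)}$, and $K[t]$ onto $tK[t]$. Hence
\begin{equation}\label{index}
a(Tx)=a(x)-c(1,x)+1.
\end{equation}
Replace $q$ by the frame whose value at $x$ is $q(x)u^{a(x)}$. This replaces $c(1,x)$ by $c(1,x)+a(Tx)-a(x)$, which equals $1$ by \eqref{index}. So we may assume that $c(g,x)=g$ for all $g$ and $x$.

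By Proposition \ref{frame}(2), $\phi T=\sigma\phi$. Taking $h=0$ in Proposition \ref{frame}(3) shows that $\phi$ is injective. Its image is invariant and meets every orbit, so $\phi$ is a conjugacy. We now have
$$qf=(f\circ\phi)q\quad\mbox{and}\quad qu=\kappa tq,\qquad\mbox{where }\kappa(x)=\gamma(1,x)^{-1}.$$
These equations and $R=\bigoplus_hDqu^h$ show that $R=qR=Rq$. Thus $q$ is a unit, and the formulas follow.
\end{proof}

For transitive systems the statement simplifies, and linearity over $K$ can be dropped.

\begin{corol}\label{transitive}
Let $(X,T)$ and $(Y,\sigma)$ be infinite systems, each having a dense orbit. For example, they may be minimal Cantor systems.
\begin{enumerate}
\item The rings $R_K(X,T)$ and $R_K(Y,\sigma)$ are Morita equivalent if and only if $\sigma$ is flow equivalent to $T$ or to $T^{-1}$.
\item These rings are isomorphic if and only if $\sigma$ is conjugate to $T$ or to $T^{-1}$.
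\end{enumerate}
\end{corol}
\begin{proof}
The module of a dense infinite orbit is faithful and has endomorphism ring $K$. So both rings have centre $K$, and a ring isomorphism or Morita equivalence induces an automorphism of $K$. That automorphism extends to $R_K(X,T)$ by acting on coefficients. Composing with the inverse of this extension makes the isomorphism or equivalence $K$-linear. Now apply Theorems \ref{MoritaThm} and \ref{IsoThm}.
\end{proof}

\begin{exem}
Boyle and Handelman \cite{BH1} constructed minimal Cantor systems of every entropy that are strongly orbit equivalent to the dyadic odometer. By \cite{GPS}, their C$^*$-crossed products are all isomorphic. By Corollary \ref{transitive}, their algebraic crossed products are pairwise non-isomorphic, over every field.
\end{exem}

For a finite graph $E$ with incidence matrix $A_E$, let $X_E$ be its two-sided edge shift, and let $E^t$ be the transpose graph. The next corollary shows that the determinant Franks pair of \cite{ALPS}, including the sign of the determinant, is a complete Morita invariant for the two-sided algebras.

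\begin{corol}\label{graphs}
Let $E$ and $F$ be finite strongly connected graphs with infinite edge shifts. The crossed products of $X_E$ and $X_F$ over $K$ are Morita equivalent if and only if
$${\rm coker}(I-A_E)\cong{\rm coker}(I-A_F)\quad\mbox{and}\quad\det(I-A_E)=\det(I-A_F).$$
They are isomorphic if and only if $X_F$ is conjugate to $X_E$ or to $X_{E^t}$.
\end{corol}
\begin{proof}
The inverse of the shift on $X_E$ is conjugate to the shift on $X_{E^t}$. The displayed invariants are unchanged by transposition, and they classify these shifts up to flow equivalence \cite{PS,BF,Franks}. Now apply Corollary \ref{transitive}.
\end{proof}

The first half of Corollary \ref{graphs} can also be approached through ordered cohomology, which is a complete flow invariant for irreducible shifts of finite type \cite{BH2}. For general systems that invariant is not complete, so the same approach cannot give Theorem \ref{MoritaThm}.

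\section{Some Morita equivalence results in higher rank}\label{Higher}

Lemma \ref{ends} reflects the fact that $\Z$ has two ends, and it has no direct analogue for $\Z^d$. In this final section we construct frames in a different way, using the derivations that define the grading of $S$.

Throughout the section $K$ has characteristic zero, and $X$ is an \emph{aperiodic subshift} for $G=\Z^d$. That is, $X$ is a closed invariant set of configurations over a finite alphabet, and all stabilizers are trivial. The tilings by an aperiodic set of Wang tiles form an example. We assume nothing about the action of $H$ on $Y$. We keep the notation of Section \ref{Morita} for a Morita equivalence between $R$ and $S$, and recall that $H=\Z^d$ by Lemma \ref{stalks}.

\begin{lem}\label{derivation}
For every $K$-linear derivation $\xi$ of $R$ there is a $b\in R$ such that $\xi(f)=fb-bf$ for all $f\in D$.
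\end{lem}
\begin{proof}
Write $\xi(f)=\sum_g\xi_g(f)t^g$ with $\xi_g(f)\in D$. For an idempotent $f$ we have $\xi_0(f)=2f\xi_0(f)$, so $\xi_0=0$. The equation $\xi(ff')=\xi(f'f)$ gives
$$(f-f^g)\,\xi_g(f')=(f'-f'^g)\,\xi_g(f).$$
For $g\ne0$ the functions $f-f^g$ have no common zero. So there is a unique $b_g\in D$ such that $\xi_g(f)=(f-f^g)b_g$ for all $f$. It suffices to show that only finitely many $b_g$ are nonzero, since we can then take $b=\sum_gb_gt^g$.

Let $a$ be a standard generator of $G$, and write $\mu=\xi(t^a)t^{-a}=\sum_g\mu_gt^g$. Applying $\xi$ to $f^a=t^aft^{-a}$ gives
$$\xi(f^a)=t^a\xi(f)t^{-a}+\mu f^a-f^a\mu.$$
Comparing coefficients of $t^g$, we find that $b_g^a-b_g=\mu_g$. Thus $b_g$ is $G$-invariant for all but finitely many $g$.

Let $F\subseteq D$ be the finite set of indicator functions of the symbols at the origin. For all but finitely many $g$ we also have $\xi_g(F)=0$. For such $g$, the function $b_g$ vanishes at every configuration whose symbols at $0$ and $g$ differ. By aperiodicity, every orbit contains such a configuration. So $b_g=0$ for all but finitely many $g$.
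\end{proof}

For $1\le i\le d$, let $\eta_i$ be the derivation of $S$ given by $\eta_i(fu^h)=h_ifu^h$.

\begin{lem}\label{connection}
There are left $D$-linear maps $\nabla_1,\dots,\nabla_d:P\to P$ such that
\begin{equation}\label{leibniz}
\nabla_i(ps)=\nabla_i(p)s+p\,\eta_i(s)\qquad(p\in P,\ s\in S).
\end{equation}
The operators $\Theta_i$ that they induce on each $W_x$ enlarge supports by a bounded distance, and commute with one another.
\end{lem}
\begin{proof}
Write the right $S$-module $P$ as $\eps'S^k$ for an idempotent matrix $\eps'$, and put $\nabla_i(p)=\eps'\eta_i(p)$. This map satisfies \eqref{leibniz}. For $r\in R$, the map $p\mapsto\nabla_i(rp)-r\nabla_i(p)$ is $S$-linear. It is therefore left multiplication by an element $\xi(r)\in R$, and $\xi$ is a derivation.

Add to $\nabla_i$ left multiplication by the element $b$ of Lemma \ref{derivation}. This preserves \eqref{leibniz}, and the new derivation $\xi$ vanishes on $D$. So $\nabla_i$ is now $D$-linear, and $\Theta_i(p(x))=(\nabla_ip)(x)$ is well defined. Since $\xi(t^g)f=f^g\xi(t^g)$ for all $f\in D$ and the action is free, we have $\xi(t^g)\in Dt^g$. Thus
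$$\nabla_i(t^gp_j)\in Dt^gp_j+t^g\nabla_i(p_j),$$
which gives the statement about supports.

The commutator $[\Theta_i,\Theta_j]$ is $S$-linear. As $\End_S(W_x)=\End_R(V_x)=K$, it is a scalar $\omega$. Let $K(H)$ be the fraction field of $K[H]$. By Lemma \ref{stalks}, the space $W_x\otimes_{K[H]}K(H)$ has finite dimension $r\ge1$. In a basis, $\Theta_i=\partial_i+M_i$, where $\partial_i=u_i\,\partial/\partial u_i$ and $M_i$ is a matrix over $K(H)$. Taking the trace of the commutator gives
$$r\omega=\partial_i({\rm tr}\,M_j)-\partial_j({\rm tr}\,M_i).$$
Expand the right side in $K((u_1))\cdots((u_d))$. Its constant term is zero, so $\omega=0$.
\end{proof}

Here is the replacement for Proposition \ref{orbit}.

\begin{prop}\label{orbitd}
For every $x\in X$ there is a $y\in Y$ with $W_x\cong V_y$.
\end{prop}
\begin{proof}
Let the polynomial ring $C=K[z_1,\dots,z_d]$ act on $W_x$ by $z_i\mapsto\Theta_i$. Choose an ideal $\mathfrak p$ that is maximal among the annihilators of nonzero vectors. Then $\mathfrak p$ is prime, and
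$$U=\{v\in W_x\mid\mathfrak pv=0\}$$
is a nonzero torsion-free $C/\mathfrak p$-module. The algebra $D'$ commutes with $C$, so it acts on $U$. We claim that $U$ has finite rank over $C/\mathfrak p$.

By \eqref{leibniz}, $\Theta_i(vu^h)=((\Theta_i+h_i)v)u^h$. So every nonzero vector of $Uu^h$ has annihilator $\mathfrak p_h=\{\pi(z-h)\mid\pi\in\mathfrak p\}$. Let $l$ be the rank of the group $H_0=\{h\mid\mathfrak p_h=\mathfrak p\}$, and let $k$ be the Krull dimension of $C/\mathfrak p$. The zero set of $\mathfrak p$ over $\overline K$ is invariant under translation by $H_0$. In characteristic zero it is then invariant under the linear span of $H_0$. Hence $k\ge l$.

Choose a subgroup $H_1\cong\Z^{d-l}$ of $H$ with $H_1\cap H_0=0$. The primes $\mathfrak p_h$ for $h\in H_1$ are distinct and of equal height, so the sum $\sum_{h\in H_1}Uu^h$ is direct. After renumbering, we may assume that $z_1,\dots,z_k$ are algebraically independent modulo $\mathfrak p$.

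Let $v_1,\dots,v_\rho\in U$ be independent over $C/\mathfrak p$, and supported in $\{|g|\le n_0\}$. Consider the vectors
$$(\Theta_1^{\alpha_1}\cdots\Theta_k^{\alpha_k}v_j)\,u^h,$$
where the $\alpha_i$, and the coordinates of $h\in H_1$ in a fixed basis, lie in $[0,n)$. They are linearly independent over $K$. They are supported in $\{|g|\le n_0+Ln\}$, for a constant $L$ that does not depend on the $v_j$. Therefore
$$\rho\,n^d\le\rho\,n^{k+d-l}\le m(2n_0+2Ln+1)^d\qquad\mbox{for all }n\ge1.$$
This gives $\rho\le m(2L)^d$, and proves the claim.

It follows that the image of $D'$ in $\End(U)$ contains only boundedly many orthogonal nonzero idempotents. That image is thus finite dimensional, so $U$ contains an eigenvector, say at $y$. We obtain a nonzero homomorphism $V_y\to W_x$. It is onto because $W_x$, like $V_x$, is simple. It is injective because $V_y$ is free of rank one over $K[H]$, and $W_x$ is torsion-free.
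\end{proof}

We use two standard facts about ample Hausdorff groupoids. Equivalent groupoids have Morita equivalent Steinberg algebras \cite{CS}. Also, an \'etale homomorphism that is bijective on the arrows between any two units, and whose image meets every orbit, induces an equivalence of groupoids \cite[Section 3]{FKPS}.

\begin{theor}\label{HigherThm}
Let $K$ be a field of characteristic zero. Let $X$ be an aperiodic $\Z^d$-subshift, and let $\Z^e$ act on any space $Y$. Then $C(X,K)\rtimes\Z^d$ and $C(Y,K)\rtimes\Z^e$ are Morita equivalent if and only if the transformation groupoids $X\rtimes\Z^d$ and $Y\rtimes\Z^e$ are equivalent. In that case $d=e$.
\end{theor}
\begin{proof}
Sufficiency is the result of \cite{CS}. For necessity we construct a frame. Identify $W_x$ with an orbit module $V_y=K[H]$, by Proposition \ref{orbitd}. The difference between $\Theta_i$ and the operator $u^h\mapsto h_iu^h$ is $S$-linear, and is therefore a scalar. So the joint eigenvectors of $\Theta_1,\dots,\Theta_d$ in $W_x$ are exactly the generators of $W_x$, and these are eigenvectors for $D'$.

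Given $x$, choose $q\in P$ so that $q(x)$ is a generator. Then $q(x)\ne0$, and $(\nabla_iq)(x)=\kappa_iq(x)$ for some scalars $\kappa_i$. These conditions persist on a clopen neighbourhood of $x$, so $q(x')$ is an eigenvector and a generator throughout that neighbourhood. Patching along a finite clopen partition gives a frame.

By Proposition \ref{frame}, the map $(g,x)\mapsto(c(g,x),\phi(x))$ is an \'etale homomorphism of groupoids. It is bijective on the arrows between any two units, and its image meets every orbit. Hence the groupoids are equivalent. The equality $d=e$ is Lemma \ref{stalks}(2).
\end{proof}

We do not know whether Theorem \ref{HigherThm} remains true in positive characteristic when $d\ge2$.

\begin{thebibliography}{00}

\bibitem{ALPS} \textsc{G. Abrams, A. Louly, E. Pardo, C. Smith}, Flow invariants in the classification of Leavitt path algebras, \emph{J. Algebra} \textbf{333} (2011), 202--231.

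\bibitem{ABHS} \textsc{P. Ara, J. Bosa, R. Hazrat, A. Sims}, Reconstruction of graded groupoids from graded Steinberg algebras, \emph{Forum Math.} \textbf{29} (2017), 1023--1037.

\bibitem{BS} \textsc{R. Bieri, R. Strebel}, Valuations and finitely presented metabelian groups, \emph{Proc. London Math. Soc.} (3) \textbf{41} (1980), 439--464.

\bibitem{BD} \textsc{B. Bilich, A. Dor-On}, Graded classification of Leavitt path algebras in terms of strong shift equivalence, arXiv:2609.11834.

\bibitem{BF} \textsc{R. Bowen, J. Franks}, Homology for zero-dimensional nonwandering sets, \emph{Ann. of Math.} \textbf{106} (1977), 73--92.

\bibitem{BCE} \textsc{M. Boyle, T.M. Carlsen, S. Eilers}, Flow equivalence and isotopy for subshifts, \emph{Dyn. Syst.} \textbf{32} (2017), 305--325.

\bibitem{BH1} \textsc{M. Boyle, D. Handelman}, Entropy versus orbit equivalence for minimal homeomorphisms, \emph{Pacific J. Math.} \textbf{164} (1994), 1--13.

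\bibitem{BH2} \textsc{M. Boyle, D. Handelman}, Orbit equivalence, flow equivalence and ordered cohomology, \emph{Israel J. Math.} \textbf{95} (1996), 169--210.

\bibitem{BT} \textsc{M. Boyle, J. Tomiyama}, Bounded topological orbit equivalence and C$^*$-algebras, \emph{J. Math. Soc. Japan} \textbf{50} (1998), 317--329.

\bibitem{CS} \textsc{L.O. Clark, A. Sims}, Equivalent groupoids have Morita equivalent Steinberg algebras, \emph{J. Pure Appl. Algebra} \textbf{219} (2015), 2062--2075.

\bibitem{FKPS} \textsc{C. Farsi, A. Kumjian, D. Pask, A. Sims}, Ample groupoids: equivalence, homology, and Matui's HK conjecture, \emph{M\"unster J. Math.} \textbf{12} (2019), 411--451.

\bibitem{Franks} \textsc{J. Franks}, Flow equivalence of subshifts of finite type, \emph{Ergodic Theory Dynam. Systems} \textbf{4} (1984), 53--66.

\bibitem{GPS} \textsc{T. Giordano, I.F. Putnam, C.F. Skau}, Topological orbit equivalence and C$^*$-crossed products, \emph{J. Reine Angew. Math.} \textbf{469} (1995), 51--111.

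\bibitem{JS} \textsc{R. Johansen, A.P.W. S{\o}rensen}, The Cuntz splice does not preserve $*$-isomorphism of Leavitt path algebras over $\Z$, \emph{J. Pure Appl. Algebra} \textbf{220} (2016), 3966--3983.

\bibitem{LS} \textsc{F. Loeser, C. Sabbah}, \'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes, \emph{Comment. Math. Helv.} \textbf{66} (1991), 458--503.

\bibitem{Ne} \textsc{V. Nekrashevych}, Growth of \'etale groupoids and simple algebras, \emph{Internat. J. Algebra Comput.} \textbf{26} (2016), 375--397.

\bibitem{PS} \textsc{W. Parry, D. Sullivan}, A topological invariant of flows on 1-dimensional spaces, \emph{Topology} \textbf{14} (1975), 297--299.

\bibitem{Ru} \textsc{E. Ruiz}, The algebraic Kirchberg-Phillips question for Leavitt path algebras, arXiv:2407.19067.

\bibitem{St} \textsc{B. Steinberg}, Diagonal-preserving isomorphisms of \'etale groupoid algebras, \emph{J. Algebra} \textbf{518} (2019), 412--439.

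\bibitem{Ta} \textsc{J. Tate}, Residues of differentials on curves, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{1} (1968), 149--159.

\bibitem{Zh} \textsc{A. Zhang}, $R$-Bunce-Deddens algebras, arXiv:2608.08427.

\end{thebibliography}
\end{document}
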